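# A short proof of the approximation scheme for bin packing of non-convex polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dell'Arriva, de Oliveira Silva and Miyazawa recently proved that translational bin packing has an asymptotic polynomial-time approximation scheme, without bin augmentation, for every uniformly rasterizable and uniformly representative-roundable class of polygonal regions. We give a short, self-contained proof. The algorithm packs each size level separately and nests the results greedily. Its cost is controlled by a single level, and one fixed grid compares that level with the optimum. The proof needs no structure theorem for near-optimal packings, no random shift and no integer programming.

## 1. Introduction

### The theorem

An *object* is a compact, connected, non-degenerate polygonal region with rational vertices, given by its boundary cycles. It may be non-convex, have holes and have any number of vertices. It is the closure of its interior. Write $D(P)$ for the diameter of an object $P$, and $b(P)$ for the larger of its width and height, so that $b(P)\le D(P)\le\sqrt2\,b(P)$. Write $a(\cdot)$ for area, or for the total area of a multiset of objects. Two objects have the same *shape* if they are translates of each other. Two sets *overlap* if their interiors meet.

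Fix a class $\mathcal P$ of objects. An *instance* $I$ is a multiset of $n$ objects from $\mathcal P$, each fitting in the unit square, with encoding length $L\ge 2$. A *packing* translates the objects into containers without overlap. The least number of unit-square bins in a packing of $I$ is $\mathrm{OPT}(I)$. Computed packings always have rational translation vectors.

Given an axis-parallel square grid of side $h$, the *cover* $V_h(P)$ is the union of the closed cells that overlap $P$. It contains $P$. The first hypothesis is the *uniform rasterizability* of [1].

> **(G)** There is a polynomial-time computable function $\Pi:(0,1)\cap\mathbb Q\to(0,1]\cap\mathbb Q$ such that
> $$a(V_h(P)\setminus P)\le\eta\,a(P)$$
> for every rational $\eta\in(0,1)$, every translate $P$ of an object of $\mathcal P$, and every grid of side $h\le\Pi(\eta)\,b(P)$.

For the second hypothesis, split an instance into the *dyadic classes*
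$$I_0=\{P\in I: D(P)>\tfrac14\},\qquad I_i=\{P\in I: 2^{-i-2}<D(P)\le2^{-i-1}\}\quad(i\ge1).$$
Squared diameters are rational and at least $2^{-O(L)}$, so this partition has $O(L)$ classes and is computable in polynomial time.

> **(R)** There is an algorithm that, given an instance $I$ and a rational $\eta\in(0,1)$, does the following.
>
> - It selects $E\subseteq I$ and packs $E$ into at most $\eta\,\mathrm{OPT}(I)+\delta(\eta)$ bins.
> - It splits each $I_i\setminus E$ into at most $K(\eta)$ groups. In each group it chooses a *representative*, a member that contains a translate of every member.
>
> Replacing every object of $I\setminus E$ by its representative gives an instance $S$ with $\mathrm{OPT}(S)\le\mathrm{OPT}(I)$. The running time is polynomial for fixed $\eta$. The time bound and $K(\eta)$ are computable from $\eta$.

The *uniform representative roundability* of [1] asks for such a rounding of every "$(\alpha,\beta,\gamma)$-level-separated" partition. That is a partition with scales $\sigma_0=1,\sigma_1,\sigma_2,\dots$ in which part $i$ has diameters above $\beta\sigma_i$ and, for $i\ge1$, at most $\alpha\sigma_i$, with $\sigma_{i+1}=\gamma\sigma_i$. The dyadic classes are the special case $(\alpha,\beta,\gamma)=(\frac12,\frac14,\frac12)$ and $\sigma_i=2^{-i}$. So that hypothesis implies (R), and the following statement contains the main theorem of [1] (Theorem 1 there).

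**Theorem.** *Suppose $\mathcal P$ satisfies (G) and (R), and put $C=12/\Pi(\frac12)^2$. For every rational $\varepsilon\in(0,1)$, every instance $I$ can be packed, with rational translations, into at most*
$$(1+\varepsilon)\,\mathrm{OPT}(I)+\delta\!\left(\tfrac{\varepsilon}{8C}\right)+3$$
*unit bins in time $L^{g(1/\varepsilon)}$, where $g$ is a computable function depending only on $\mathcal P$.*

### Previous work

Asymptotic approximation schemes were given by Fernandez de la Vega and Lueker [2] in one dimension, by Bansal, Correa, Kenyon and Sviridenko [3] for hypercubes, and by Miyazawa, Pedrosa, Schouery, Sviridenko and Wakabayashi [4] for circles in slightly augmented bins. Chagas, Dell'Arriva and Miyazawa [5] treat convex fat objects with augmentation.

The theorem above is due to Dell'Arriva, de Oliveira Silva and Miyazawa [1], and theirs is the only earlier proof I know. It has two halves.

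1. An optimal packing is converted into one that respects a hierarchy of squares at all scales simultaneously. This uses randomly shifted nested grids, three rounds of deletions, and a hierarchical repacking of the deleted objects.
2. An optimal hierarchical packing is computed. For each configuration of objects, one finds how many movable smaller squares fit with it. An integer program then couples all the scales, and is solved by a bounded-treewidth algorithm.

### What is new

The contribution here is a proof that needs neither half. Split the objects into size levels. Let $N_j$ be the least number of squares of a suitable side $s_j$ that hold level $j$ *alone*, and let $A_j$ be the total area of the larger levels. We show that, up to small errors,
$$\text{bins used by greedy nesting}\ \le\ \max_j\,\bigl(A_j+N_js_j^2\bigr)\ \le\ \mathrm{OPT}.$$
These two inequalities are Lemmas 3 and 4. The second concerns one level at a time, so its errors are never added over the levels. This is why one unshifted grid suffices. A further simplification is to round just once, before the levels are chosen.

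The algorithmic ingredients are known. Removing medium objects, packing the levels separately and nesting them in free grid cells is the algorithm of [4] for circles, which was analysed there through a structure theorem for all levels at once. Lemma 3 iterates the dichotomy of [2]: either the small items need no new bin, or all bins but one are nearly full. The two kinds of loss in Lemma 4 also occur in [1]. The tools in Section 2 are standard, and we prove them too. The proof of the theorem invokes no result from these papers.

## 2. Two standard tools

The first tool packs any set of objects with a constant-factor loss in area.

**Lemma 1.** *Every $P\in\mathcal P$ satisfies $4D(P)^2\le C\,a(P)$. Let $s\le 1$ be a power of two, and let $Z$ be a multiset of objects from $\mathcal P$ of diameter at most $s$. Then $Z$ can be packed in polynomial time into squares of side $s$ whose total area is at most $C\,a(Z)+s^2$.*

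*Proof.* Take $h=\Pi(\frac12)\,b(P)$. The cover $V_h(P)$ contains at least one cell, so (G) gives $h^2\le\frac32a(P)$. Hence $4D(P)^2\le8b(P)^2\le C\,a(P)$.

Put each $P\in Z$ in its own square, whose side is the least power of two that is at least $D(P)$. These squares have side at most $s$ and total area at most $C\,a(Z)$. While four squares have the same side less than $s$, glue them into one square of twice that side. This preserves total area.

At the end, at most three squares of each side less than $s$ remain. They all fit in one more square of side $s$: put those of side $s/2$ in three quadrants, and continue recursively in the fourth. ∎

The second tool solves small cases exactly. Part (a) goes back to Milenkovic [6], and we argue as in [1].

**Lemma 2.** *For fixed $k$, the following can be done in polynomial time.*

*(a) Decide whether objects $P_1,\dots,P_k$ can be packed into an object $Q$, and if so find rational translations.*

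*(b) Pack $n$ objects into the least number of copies of a rational square $Q$, provided that they have at most $k$ shapes, each of them fits in $Q$, and no $k+1$ of them fit in $Q$ together.*

*Proof.* (a) Take a rational rectangle $R$ with $Q$ in its interior. Triangulate each $P_i$ and the closure $Q'$ of $R\setminus Q$. Vectors $v_1,\dots,v_k$ give a packing exactly when every $P_i+v_i$ lies in $R$ and no two triangles from different members of $Q',P_1+v_1,\dots,P_k+v_k$ overlap. Two triangles fail to overlap exactly when some edge of one has all three vertices of the other on its closed outer side.

Feasibility is therefore an AND/OR combination of polynomially many weak rational linear inequalities in $2k$ variables. So the feasible set is a finite union of bounded polyhedra, each defined by some of these inequalities. If it is nonempty, it contains a vertex of one of them. Such a vertex is the unique solution of $2k$ of the inequalities taken as equations. Try all choices of $2k$ inequalities and test the resulting rational points.

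(b) Describe a submultiset by its vector of shape multiplicities. Use (a) to find the set $F$ of nonzero vectors that fit in $Q$; there are at most $(k+1)^k$ candidates. The least number $f(x)$ of squares needed for a vector $x$ satisfies
$$f(0)=0,\qquad f(x)=1+\min\{f(x-c):c\in F,\ c\le x\}\quad(x\neq0).$$
This dynamic program has at most $(n+1)^k$ states. ∎

## 3. The algorithm

Put $\eta=\varepsilon/(8C)$ and $r=\lceil1/\eta\rceil$. Let $q$ be the largest power of two with $q\le\min\{\eta,\Pi(\eta)/2\}$.

**Step 1: round.** Apply (R) to obtain a packing of $E$ and the rounded instance $S$. Each representative belongs to its group, so $S$ has at most $K(\eta)$ shapes in each dyadic class. For the analysis, put $m=\mathrm{OPT}(S)$. Then
$$a(S)\le m\le\mathrm{OPT}(I).$$

**Step 2: form levels.** For $t\in\{1,\dots,r\}$, consider the scales
$$s_0=1,\qquad s_j=q^{2t+2r(j-1)}\quad(j\ge1).$$
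Call $P\in S$ *medium* if $qs_j<D(P)\le s_j/q$ for some $j\ge1$. The intervals $(q^{2i+1},q^{2i-1}]$ are disjoint, so an object is medium for at most one $t$. Choose the $t$ for which the set $H$ of medium objects has least area. Then $a(H)\le m/r\le\eta m$. Medium objects have diameter at most $q$, so Lemma 1 packs $H$ into at most $C\eta m+1$ unit bins.

The other objects of $S$ fall into the *levels*
$$S_0=\{P\in S:D(P)>s_1/q\},\qquad S_j=\{P\in S:s_{j+1}/q<D(P)\le qs_j\}\quad(1\le j\le J),$$
where $J=O(L)$. Levels may be empty. The analysis uses two properties:
$$D(P)\le\eta s_j\qquad\text{for }P\in S_j,\ j\ge1,\tag{1}$$
$$a(V_{s_j}(P)\setminus P)\le\eta\,a(P)\qquad\text{for }P\in S_i,\ i<j.\tag{2}$$
Property (1) holds because $q\le\eta$. Property (2) follows from (G), in any position of $P$, because $s_j\le s_{i+1}<qD(P)\le\Pi(\eta)\,b(P)$.

**Step 3: pack each level alone.** Pack $S_j$ into the least possible number $N_j$ of squares of side $s_j$, using Lemma 2(b).

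To see that the lemma applies, note that each object of $S_j$ fits in such a square and has diameter in $(q^{2r}s_j,\,2s_j]$. This range meets $O(r\log(1/q))$ dyadic classes, so $S_j$ has $O(K(\eta)\,r\log(1/q))$ shapes. By the area bound in Lemma 1, at most $Cq^{-4r}$ objects of $S_j$ fit in one square. Both bounds depend only on $\mathcal P$ and $\varepsilon$.

**Step 4: nest greedily.** For $j=J,J-1,\dots,0$, we pack $S_j\cup\dots\cup S_J$ into some number $M_j$ of squares of side $s_j$. For $j=J$, use the packing from Step 3, so that $M_J=N_J$.

For $j<J$, start with the $N_j$ squares that hold $S_j$, and tile each by cells of side $s_{j+1}$. Call a cell *free* if it overlaps no object of $S_j$. Move the $M_{j+1}$ squares from the previous round, with their contents, into distinct free cells. Whenever a square is waiting and no free cell remains, add one empty square of side $s_j$, all of whose cells are free.

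The last round packs $S\setminus H$ into $M_0$ unit bins.

**Step 5: undo the rounding.** Place each object of $I\setminus E$ inside its own copy of its representative, using Lemma 2(a) with $k=1$. Output the bins from Steps 1, 2 and 4.

**Running time.** In Step 4 every square holds at least one object, so $M_j\le n$. Each square has at most $q^{-4r}$ cells, and there are $O(L)$ rounds. Each translation computed for $I\setminus E$ is a sum of $O(L)$ rational vectors of polynomial length. The remaining work is polynomial by (R) and Lemmas 1 and 2. All constants and exponents are computable from $\varepsilon$, so the time is $L^{g(1/\varepsilon)}$ with $g$ computable.

## 4. The analysis

Let $A_j=a(S_0)+\dots+a(S_{j-1})$. Thus $A_0=0$ and $A_j\le m$.

**Lemma 3 (one level controls the cost).** *For some $j\in\{0,\dots,J\}$,*
$$M_0\le(1+\eta)A_j+N_js_j^2+\sum_{i<j}s_i^2 .$$

*Proof.* Let $j$ be the least index with $M_j=N_j$. It exists because $M_J=N_J$.

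In each round $i<j$ of Step 4, at least one empty square was added. Consider the $M_i-1$ squares other than the last one added. Each of their cells either received one of the $M_{i+1}$ smaller squares or lies in the cover of an object of $S_i$. By (2),
$$(M_i-1)s_i^2\le M_{i+1}s_{i+1}^2+(1+\eta)\,a(S_i).$$
Sum these inequalities over $i<j$, and use $s_0=1$ and $M_j=N_j$. ∎

**Lemma 4 (every level gives a lower bound).** *For every $j\in\{0,\dots,J\}$,*
$$A_j+N_js_j^2\le(1+5C\eta)\,m+s_j^2 .$$

*Proof.* For $j=0$ this follows from $N_0\le m$, so let $j\ge1$. Take a packing of $S$ into $m$ bins, and tile each bin by cells of side $s_j$. Call the objects of $S_0\cup\dots\cup S_{j-1}$ *large*. Call a cell *clean* if it overlaps no large object. The clean cells have total area at most $m-A_j$.

Let $Z$ consist of the objects of $S_j$ that are not contained in a clean cell. Each $P\in Z$ is of one of two kinds.

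- *$P$ is contained in no cell.* Then $P$ meets a grid line, so by (1) it lies within distance $\eta s_j$ of the grid lines. Such points make up at most a $4\eta$ fraction of each cell, and so have total area at most $4\eta m$.
- *$P$ is contained in a cell that overlaps a large object $Q$.* Since $P$ does not overlap $Q$, its interior lies in $V_{s_j}(Q)\setminus Q$. By (2), these sets have total area at most $\eta A_j\le\eta m$.

The objects of $Z$ do not overlap one another, so $a(Z)\le5\eta m$. By Lemma 1, $Z$ fits in squares of side $s_j$ of total area at most $5C\eta m+s_j^2$. These squares and the clean cells together hold all of $S_j$. By the minimality of $N_j$,
$$N_js_j^2\le(m-A_j)+5C\eta m+s_j^2 .\qquad∎$$

**Proof of the theorem.** Apply Lemma 4 to the index $j$ given by Lemma 3. Since $A_j\le m$ and $\sum_i s_i^2\le2$,
$$M_0\le(1+5C\eta+\eta)\,m+2 .$$
The medium objects use at most $C\eta m+1$ further bins, and $E$ uses at most $\eta\,\mathrm{OPT}(I)+\delta(\eta)$. As $m\le\mathrm{OPT}(I)$ and $C\ge1$, the total is at most
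$$(1+6C\eta+2\eta)\,\mathrm{OPT}(I)+\delta(\eta)+3\ \le\ (1+\varepsilon)\,\mathrm{OPT}(I)+\delta(\eta)+3 .$$
The running time and the rationality of the output were checked in Section 3. ∎

## 5. Supplement: classes covered by few containment chains

This section is not needed for the theorem. In the applications in [1], roundability comes from *bounded containment width*: every instance splits into at most $w$ chains, in which each object contains a translate of every later one. For completeness we derive (R) from this condition and (G). As in [1], the method is the linear grouping of [2].

Compute the containment order by Lemma 2(a), breaking ties between equal shapes by label. Split each dyadic class $I_i$ into at most $w$ chains, using the usual bipartite-matching algorithm for a minimum chain partition. Put $\theta=\eta/C^2$. Cut each chain of $\nu$ objects, largest first, into segments of $\lceil\theta\nu\rceil$ objects, where the last segment may be shorter. Put the first segment in $E$. Each later segment is a group, represented by its first member.

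There are at most $w/\theta$ groups in each class. In any packing of $I$, the copies of a representative fit inside distinct objects of the preceding segment. Hence $\mathrm{OPT}(S)\le\mathrm{OPT}(I)$.

It remains to pack $E$. Let $n_i$ and $e_i$ be the numbers of objects in $I_i$ and $E\cap I_i$, and put $d_i=2^{-i-2}$. Then $e_i\le\theta n_i+w$, and Lemma 1 gives
$$4\sum_i n_id_i^2\le C\,a(I)\le C\,\mathrm{OPT}(I).$$
Give each object of $E\cap I_0$ its own bin. Since $C\ge12$, this uses $e_0\le4Ce_0d_0^2$ bins. For $i\ge1$, an object of $I_i$ has area at most $4d_i^2$, and we pack these objects of $E$ by Lemma 1 with $s=1$. The total number of bins is at most
$$4C\sum_{i\ge0}e_id_i^2+1\ \le\ \theta C^2\,\mathrm{OPT}(I)+Cw+1\ =\ \eta\,\mathrm{OPT}(I)+Cw+1 .$$
So (R) holds with $\delta(\eta)=Cw+1$, and for these classes the algorithm uses at most $(1+\varepsilon)\,\mathrm{OPT}(I)+Cw+4$ bins.
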